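\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\FF}{{\bf F}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\smallskip}

\begin{document}

\title{Rigid motion invariant valuations\\ on coercive convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all rigid motion invariant, monotone and m-continuous valuations on coercive convex functions on $\R^n$. Cavallina and Colesanti had treated the simple and the homogeneous ones. Every such valuation is a sum of $n+1$ terms of Cauchy--Kubota type, whose densities depend on the value and on the slope of the function and are linked by an explicit chain of differential inequalities. The same formula, with distributional densities, represents every rigid motion invariant valuation which is continuous under epi-convergence, monotone or not.
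\end{abstract}

\tableofcontents

\section{Introduction}

This paper establishes counterparts of Hadwiger's theorem for convex functions, when the only symmetry required is invariance under the rigid motions of the domain.

Hadwiger's theorem says that the intrinsic volumes span the rigid motion invariant valuations on convex bodies which are continuous or monotone. In place of convex bodies we take
$$
\C^n=\{u:\R^n\to\R\cup\{\infty\}\ :\ u\mbox{ convex, l.s.c., }\lim_{|x|\to\infty}u(x)=\infty\}.
$$
A {\em valuation} is a map $\mu:\C^n\to\R$ which vanishes on the constant function $\binf$ and satisfies
$$
\mu(u\vee w)+\mu(u\wedge w)=\mu(u)+\mu(w)\quad\mbox{whenever } u,\,w,\,u\wedge w\in\C^n,
$$
where $\vee$ and $\wedge$ are the pointwise maximum and minimum. It is {\em invariant} if composing $u$ with an isometry of $\R^n$ does not change $\mu(u)$, and {\em monotone} if $u\le w$ implies $\mu(u)\ge\mu(w)$. It is {\em m-continuous} if $\mu(u_i)\to\mu(u)$ whenever $u_i\ge u_{i+1}\ge u$ and $u_i\to u$ pointwise in the relative interior of $\dom(u)=\{u<\infty\}$.

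Cavallina and Colesanti \cite{CC} introduced this setting. They described the invariant, monotone, m-continuous valuations which are either {\em simple} (zero when $\dom(u)$ has no interior) or homogeneous under dilations of $\R^n$. They showed by an example that sums of homogeneous valuations do not exhaust the class, and they asked for a description of simple valuations without monotonicity. Colesanti, Ludwig and Mussnig \cite{CLM} then treated ${\rm SL}(n)$ and translation invariant valuations which are continuous under epi-convergence, and posed the classification of the continuous, rigid motion invariant ones as an open problem.

The Hadwiger-type theorems for convex functions found since then assume in addition that $\mu(u+t)=\mu(u)$ for all constants $t$. The basic one, for super-coercive functions, is due to Colesanti, Ludwig and Mussnig \cite{CLM1}, who also gave it a Cauchy--Kubota form \cite{CLM2}. Its analogue for convex bodies is the classification of translation invariant zonal valuations by Knoerr \cite{Kn} and by Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO}. Very recently Brauner and Ortega-Moreno \cite{BO} characterized the monotone zonal valuations by differential inequalities, separately in each degree of homogeneity. In our setting there is no vertical invariance and no homogeneous decomposition. (On the larger space of quasi-concave functions, treated in \cite{CL}, only intrinsic volumes of level sets occur.)

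\medskip

To state the results, let $m(u)=\min u$. For $E$ in the Grassmannian $G(n,k)$ let $u_E(x)=\min_{z\in E^\perp}u(x+z)$, $x\in E$. Following the pattern of \cite{CLM2}, for a function $F(t,s)$ on $\R\times[0,\infty)$ and $1\le k\le n$ we set
$$
J_k(F;u)=\frac1{\kappa_k}\int_{G(n,k)}\int_{\dom(u_E)}F\big(u_E(x),|\nabla u_E(x)|\big)\,dx\,dE .
$$
Here $dE$ is the invariant probability measure, $dx$ is Lebesgue measure in $E$, and $\kappa_k$ is the volume of the unit ball of $\R^k$. Given $\FF=(F_0,\dots,F_n)$, with $F_0$ depending on $t$ only, we put $\mu_\FF(\binf)=0$ and
\begin{equation}\label{rep}
\mu_\FF(u)=F_0(m(u))+\sum_{k=1}^nJ_k(F_k;u).
\end{equation}
The words increasing and decreasing are always meant in the weak sense.

\begin{theorem}\label{A}
A map $\mu:\C^n\to\R$ is an invariant, monotone and m-continuous valuation if and only if $\mu=\mu_\FF$, where:
\begin{itemize}
\item[\rm(M1)] each $F_k$ is non-negative, decreasing and right-continuous in $t$, and decreasing, convex and continuous in $s$;
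\item[\rm(M2)] in the sense of distributions on $\R\times(0,\infty)$, with $F_{n+1}=0$,
$$
\partial_t\,(F_k-s\,\partial_sF_k)\le(k+1)\,\partial_sF_{k+1},\qquad k=0,\dots,n;
$$
\item[\rm(M3)] $\int_0^\infty t^{k-1}F_k(t,0)\,dt<\infty$ for $k=1,\dots,n$.
\end{itemize}
The densities $F_0,\dots,F_n$ are uniquely determined by $\mu$.
\end{theorem}

By (M2), $F_{k+1}$ can depend on the slope only if $F_k$ decreases fast enough to compensate. In the two cases treated in \cite{CC} just one density is present, and this is why no gradient appears there (see section \ref{last}).

\medskip

We next replace monotonicity and m-continuity by continuity under epi-convergence, which is required only at functions other than $\binf$. Let $\F$ be the space of continuous functions $F$ on $\R\times[0,\infty)$ such that $F(t,s)/s\to0$ as $s\to\infty$, locally uniformly in $t$. Let $\D$ be its completion with respect to the seminorms
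$$
\|F\|_R=\sup\Big\{\Big|\int_0^\ell F(v,v')\,dx\Big|\ :\ \ell\le R,\ v:[0,\ell]\to[-R,R]\mbox{ convex, increasing}\Big\}.
$$
This space does not depend on $n$ or $k$. We will see that its elements are distributions $\partial_t\Phi$ with $\Phi$ continuous. Let $\C^n_c$ consist of $\binf$ and of the functions in the sets
$$
\B_R=\{u\in\C^n\setminus\{\binf\}\ :\ |x|\le R\mbox{ and }|u(x)|\le R\mbox{ for all }x\in\dom(u)\}.
$$
A functional on $\C^n_c$ is called continuous if it is continuous on every $\B_R$. For $u\in\C^n_c$ the map $F\mapsto J_k(F;u)$ extends continuously to $\D$ (Proposition \ref{estimate}). Finally, for $u\in\C^n$ let $u^T\in\C^n_c$ equal $u$ on $\{u\le T\}$ and $\infty$ elsewhere.

\begin{theorem}\label{B}
{\rm(a)} The map $\FF\mapsto\mu_\FF$ is a bijection from $C(\R)\times\D^n$ onto the space of invariant continuous valuations on $\C^n_c$.

{\rm(b)} A map $\mu:\C^n\to\R$ is an invariant continuous valuation if and only if there is $\FF\in C(\R)\times\D^n$, necessarily unique, such that
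$$
\mu(u)=\lim_{T\to\infty}\mu_\FF(u^T)\quad\mbox{for all }u\in\C^n,
$$
uniformly on each set ${\mathcal S}_b=\{u\in\C^n: u\ge|\cdot|/b-b,\ m(u)\le b\}$, $b>0$.
\end{theorem}

\begin{corollary}\label{simple}
A valuation as in Theorem \ref{B} is simple if and only if $F_0=\dots=F_{n-1}=0$, that is, if it is an integral $\int_{\dom(u)}F(u,|\nabla u|)\,dx$ with $F\in\D$, understood in the above sense.
\end{corollary}

These results answer the problem of \cite{CLM} and, for epi-continuous valuations, the question of \cite{CC}, with one reservation. The condition at infinity in (b) is necessary and sufficient, but we have not reduced it to a pointwise condition on the densities like (M3). A sufficient condition of that kind is given in Remark \ref{tail}.

\medskip

The proofs have three steps. First, a rearrangement of the slopes along level sets writes $\int F(u,|\nabla u|)\,dx$ as a superposition of one-dimensional integrals over {\em convex} functions. This gives a meaning to \eqref{rep} for densities in $\D$. Second, we slide a body vertically through a fixed slab and integrate. This turns $\mu$ into a translation invariant zonal valuation, and with \cite{Kn,BHO} it shows that $\mu$ is determined by its values on radial functions. Theorem \ref{B} follows. Third, a monotone valuation becomes continuous after the vertical mollification used in \cite{CC}, and (M2) is read off from its first variation. Testing monotonicity by the first variation is an idea of Bernig and Fu \cite{BF}.

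\section{Preliminaries}

\subsection{Convex bodies}

Our reference is \cite{S}. We write $\K^n$ for the family of compact convex subsets of $\R^n$, $B$ for the unit ball, and $U_k$ for the $k$-th intrinsic volume normalized by $U_k(B)=1$. If $\sum c_kU_k\ge0$ on $\K^n$, then every $c_k\ge0$, as large $k$-dimensional balls show. Besides Hadwiger's theorem we use the following two results.

\begin{theorem}[McMullen \cite{Mc}]\label{McM}
A monotone translation invariant valuation on $\K^d$ is continuous. A continuous translation invariant valuation is a sum of such valuations which are homogeneous of degrees $0,\dots,d$.
\end{theorem}

\begin{theorem}[\cite{Kn}; {\cite[Theorem A and Lemma 2.2]{BHO}}]\label{zonal}
Let $n\ge2$ and $e=e_{n+1}$. Let $\nu$ be a continuous translation invariant valuation on $\K^{n+1}$, invariant under the rotations fixing $e$. If $\nu$ vanishes on all bodies of revolution with axis $\R e$, then $\nu=0$.
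\end{theorem}

The cited results show that cones of revolution determine a homogeneous $\nu$ of degree $1,\dots,n$. Theorem \ref{McM} gives the stated form, since degrees $0$ and $n+1$ contain only multiples of the Euler characteristic and of the volume.

Let $d\omega$ be the uniform probability measure on $S^{n-1}$. For smooth $h$ on $S^{n-1}$ put $A[h]=\nabla^2h+hI$. For $0\le j\le n-1$ let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues of $A[h]$, normalized to be $1$ at the identity, and let $N_j=\partial\sigma_j/\partial A$. Thus $\sigma_0=1$ and $N_0=0$. Suppose that $h$ is the support function of $K$ and $A[h]>0$. Then $\sigma_jd\omega$ is a fixed multiple of the area measure $S_j(K,\cdot)$, and $\int\sigma_j\,d\omega=U_j(K)$. Moreover $N_j\ge0$, ${\rm tr}\,N_j=j\sigma_{j-1}$, and by the symmetry of mixed volumes the operator
$$
L_j\phi={\rm tr}(N_jA[\phi])
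$$
is symmetric with respect to $d\omega$. The variation of $U_k(K)$ under a variation $\delta$ of $h$ is $k\int\delta\,\sigma_{k-1}\,d\omega$.

\subsection{The space $\C^n$}

We write $K_t=\{u\le t\}$, and $I_K$ for the function equal to $0$ on $K$ and to $\infty$ outside. If $u$, $w$ and $u\wedge w$ are in $\C^n$, then $m(u\vee w)=m(u)\vee m(w)$ \cite[section 3]{CC}. Hence $F_0(m(u))$ is a valuation.

Epi-convergence is Kuratowski convergence of epigraphs. The sets ${\mathcal S}_b$ are sequentially compact. On $\C^n\setminus\{\binf\}$ the minimum is continuous, and every convergent sequence lies in some ${\mathcal S}_b$ (see \cite{CLM} and \cite[Chapter 7]{RW}). For $T>b$, the map $u\mapsto u^T$ is continuous from ${\mathcal S}_b$ into some $\B_R$. Each $\B_R$ is compact, and is metrized by the Hausdorff distance of the epigraphs cut off at height $R$.

As in \cite{KU}, to $K\in\K^{n+1}$ we associate $\lfloor K\rfloor(x)=\inf\{t:(x,t)\in K\}$. This map is onto $\C^n_c$. If $K\cup L$ is convex, it takes $K\cup L$ and $K\cap L$ to $\lfloor K\rfloor\wedge\lfloor L\rfloor$ and $\lfloor K\rfloor\vee\lfloor L\rfloor$. A functional $\mu$ on $\C^n_c$ is continuous if and only if $K\mapsto\mu(\lfloor K\rfloor)$ is.

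A {\em profile} is a continuous, increasing, convex function $v:[0,\ell]\to\R$, $\ell\ge0$, regarded as an element of $\C^1_c$. The profiles in $\B_R$ form a compact set. We put $v_K=v({\rm dist}(\cdot,K))$, so that the radial functions in $\C^n_c\setminus\{\binf\}$ are the $v_{\{0\}}$. Cutting $v$ at $a\in[0,\ell]$ gives the profiles $v_1=v|_{[0,a]}$ and $v_2=v(a+\cdot)|_{[0,\ell-a]}$. A functional $Z$ on profiles is {\em additive} if always $Z(v)=Z(v_1)+Z(v_2)$.

\section{Integral valuations}

\begin{lemma}\label{basic}
For $F\in\F$, $J_k(F;\cdot)$ is an invariant continuous valuation on $\C^n_c$. Invariance and the valuation identity hold on $\C^n$ for every Borel function $F$ for which the integrals converge absolutely.
\end{lemma}

\begin{proof}
Invariance is clear. Projections commute with the union and the intersection of two bodies whose union is convex. So if $u\wedge w$ is convex, then $(u\wedge w)_E=u_E\wedge w_E$ and $(u\vee w)_E=u_E\vee w_E$. Since $\nabla u_E=\nabla w_E$ a.e.\ on $\{u_E=w_E<\infty\}$, the valuation identity holds a.e.\ for the integrands.

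For $\xi=(\xi',\xi_{n+1})\in S^n$ put $\phi(t,\xi)=|\xi_{n+1}|F(t,|\xi'|/|\xi_{n+1}|)$ if $\xi_{n+1}<0$, and $\phi=0$ otherwise. This function is continuous because $F\in\F$. By the area formula, $\kappa_nJ_n(F;\lfloor K\rfloor)$ is the integral of $\phi$ against the support measure $\Theta_n(K,\cdot)$, which is weakly continuous in $K$ \cite[section 4.2]{S}. For $k<n$ apply this to the projection of $K$ onto $E\times\R$, and use bounded convergence.
\end{proof}

\subsection{The space $\D$}

For a profile $v$ put $Z_F(v)=\int_0^\ell F(v,v')\,dx$. A {\em kernel} is a smooth compactly supported probability density on $\R$.

\begin{lemma}\label{D}
The map $F\mapsto Z_F$ extends to a bijection from $\D$ onto the continuous additive functionals on profiles. For $F\in\D$ and a kernel $\eta$, there is $F^\eta\in\F$, with all its $t$-derivatives in $\F$, such that
$$
Z_{F^\eta}(v)=\int Z_F(v+\tau)\eta(\tau)\,d\tau.
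$$
Moreover $F^\eta\to F$ in $\D$ as the support of $\eta$ shrinks to $0$.
\end{lemma}

\begin{proof}
For $F\in\F$ the functional $Z_F$ is continuous and additive, and $\|F\|_R$ is the supremum of $|Z_F|$ over the profiles in $\B_R$. So $\D$ embeds as a closed subspace in the space of continuous additive functionals.

Let $Z$ be any such functional. On the constant profile $t$ of length $\ell$ it equals $\ell f(t)$, with $f$ continuous. Put $\Phi(t,0)=\int_0^tf$. For $s>0$, additivity allows us to define $\Phi(\cdot,s)$ by $\Phi(0,s)=0$ and
$$
\Phi(t',s)-\Phi(t,s)=s\,Z(\mbox{the affine profile of slope $s$ rising from $t$ to $t'$}).
$$
Clearly $\Phi$ is continuous for $s>0$. For small $s$, cut this profile into pieces of length $1$ and one shorter piece. By the uniform continuity of $Z$, the right-hand side differs by $o(1)$ from a Riemann sum of mesh $s$ for $\int_t^{t'}f$, locally uniformly in $t,t'$. So $\Phi$ is continuous up to $s=0$. As $s\to\infty$ the profile tends to one of length $0$, on which $Z$ vanishes. Hence $\Phi\in\F$.

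Set $F^\eta(t,s)=-\int\Phi(t+\tau,s)\eta'(\tau)\,d\tau$. The identity $Z_{F^\eta}(v)=\int Z(v+\tau)\eta(\tau)\,d\tau$ holds for affine profiles by construction, for piecewise affine ones by additivity, and for all by continuity. Its right-hand side tends to $Z(v)$ uniformly on each $\B_R$ as the support of $\eta$ shrinks to $0$. Thus $Z$ comes from an element of $\D$.
\end{proof}

Since $\Phi$ determines $Z$, the proof identifies $F\in\D$ with the distribution $\partial_t\Phi$. The next estimate shows that the one-dimensional seminorms control all dimensions.

\begin{proposition}\label{estimate}
For $F\in\F$ and $u\in\B_R$ we have $|J_k(F;u)|\le C(k,R)\,\|F\|_{R+1}$.
\end{proposition}

\begin{proof}
It suffices to bound the inner integral, so we work in $\R^k$. By Lemma \ref{basic} and approximation we may replace $u$ by $w^T\in\B_{R+1}$, where $T=R+1>m=m(w)$ and $w\in\C^k$ is finite and smooth, with positive definite Hessian. For $m<t\le T$ and $s\ge0$ put
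$$
M(t,s)={\mathcal H}^{k-1}\big(\{w=t,\ |\nabla w|>s\}\big).
$$
We claim that $M$ is increasing in $t$. Let $w(x)=t<t'$. The ray from $x$ in the direction $\nabla w(x)$ meets $\{w=t'\}$ at a point $x'$, and $|\nabla w(x')|\ge|\nabla w(x)|$ by convexity along the ray. The nearest point map onto $K_t$ sends $x'$ to $x$. As this map is $1$-Lipschitz, the claim follows.

For $0<a<M(T,0)$, the set $\Lambda_a=\{t\in(m,T]:M(t,0)>a\}$ is therefore an interval, on which
$$
s_a(t)=\sup\{s:M(t,s)>a\}
$$
is positive and increasing. For fixed $t$, the function $a\mapsto s_a(t)$ is the decreasing rearrangement of $|\nabla w|$ on $\{w=t\}$. The coarea formula and Fubini's theorem give
\begin{equation}\label{rearr}
\int_{K_T}F(w,|\nabla w|)\,dx=\int_0^{M(T,0)}\int_{\Lambda_a}\frac{F(t,s_a(t))}{s_a(t)}\,dt\,da .
\end{equation}
The case $F=1$ justifies the use of Fubini's theorem, and shows that $\ell_a=\int_{\Lambda_a}dt/s_a(t)$ satisfies $\int\ell_a\,da={\mathcal H}^k(K_T)$.

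If $\ell_a<\infty$, the primitive of $1/s_a$ vanishing at $\inf\Lambda_a$ is concave and strictly increasing. Its inverse is a profile $v_a$ of length $\ell_a$, and the inner integral in \eqref{rearr} equals $Z_F(v_a)$. Cutting $v_a$ into at most $1+\ell_a$ pieces of length at most $1$, we bound the absolute value of \eqref{rearr} by
$\big({\mathcal H}^{k-1}(\partial K_T)+{\mathcal H}^k(K_T)\big)\|F\|_{R+1}$.
\end{proof}

For $F\in\D$ we may now define $J_k(F;\cdot)$ as a limit which is uniform on each $\B_R$. It is an invariant continuous valuation on $\C^n_c$, and it vanishes when $\dim\dom(u)<k$. By density, $J_k(F^\eta;u)=\int J_k(F;u+\tau)\eta(\tau)\,d\tau$.

\subsection{A formula in terms of sub-level sets}

Let $h(t,\omega)$ be the support function of $K_t$, and let dots denote $t$-derivatives. We call $u$ {\em regular on $[m,T]$} if $m=m(u)<T$, $u=u^T$, and $h$ is smooth on $[m,T]\times S^{n-1}$ with $\dot h>0$ and $A[h]>0$. Convexity of $u$ means that $\ddot h\le0$, and every $h$ with these properties defines a regular function. To $F\in\F$ we associate the continuous function
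$$
g(t,r)=rF(t,1/r)\quad(r>0),\qquad g(t,0)=0 .
$$

\begin{lemma}
If $u$ is regular on $[m,T]$, then
\begin{equation}\label{level}
J_k(F;u)=F(m,0)\,U_k(K_m)+k\int_m^T\!\!\int g(t,\dot h)\,\sigma_{k-1}\,d\omega\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=n$. Parametrize $K_T\setminus K_m$ by sending $(t,\omega)$ to the point of $\partial K_t$ with normal $\omega$. Then $|\nabla u|=1/\dot h$ and $dx=n\kappa_n\dot h\det A[h]\,d\omega\,dt$, which gives \eqref{level}. For $k<n$ apply this to $u_E$. Its sub-level sets have the support functions $h(t,\cdot)|_E$, and the corresponding matrix is the compression of $A[h]$ to $E\cap\omega^\perp$. The mean of its determinant over all $E\ni\omega$ is $\sigma_{k-1}$. The first term comes from Kubota's formula.
\end{proof}

\section{A uniqueness result}

\begin{proposition}\label{unique}
An invariant continuous valuation $\mu$ on $\C^n_c$ which vanishes on radial functions is zero.
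\end{proposition}

\begin{proof}
Let $n=1$. Cutting an even function at the origin and using the reflection, we see that $\mu$ vanishes on profiles. Cutting any function at a minimum point then gives $\mu=0$.

Let $n\ge2$. The continuous valuation $\hat\mu(K)=\mu(\lfloor K\rfloor)$ on $\K^{n+1}$ vanishes on bodies of revolution. By Hadwiger's theorem it also vanishes on all bodies in a horizontal hyperplane, because it vanishes on the balls there. For $a<b$ let $S[a,b]=\R^n\times[a,b]$ and
$$
\nu_{a,b}(K)=\int_\R\hat\mu\big((K+\tau e)\cap S[a,b]\big)\,d\tau .
$$
This is a valuation, invariant under {\em all} translations and under the rotations fixing $e$. If $K_i\to K$, the integrands converge boundedly, except possibly at the two values of $\tau$ where $K+\tau e$ touches the slab from outside. So $\nu_{a,b}$ is continuous. It vanishes on bodies of revolution, hence $\nu_{a,b}=0$ by Theorem \ref{zonal}.

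To recover $\hat\mu$, fix $a<b$ and a body $K$ of height $H>0$. Cut it into $N$ slices $L_i=K\cap S[y_i,y_i+\delta]$, where $\delta=H/N<b-a$. Consider the integrand of
$$
\nu_{a+y_i,\,b+y_i}(L_i)=0.
$$
It equals $\hat\mu(L_i+\tau e)$ for $\tau\in[a,b-\delta]$, and it vanishes for $\tau\notin[a-\delta,b]$. On the remaining set, of measure $2\delta$, it is the value of $\hat\mu$ on a body of height at most $\delta$ in a fixed bounded region. Such a body is within distance $\delta$ of a horizontal one. By uniform continuity these values are bounded by some $\epsilon(\delta)$ which tends to $0$ with $\delta$. Since $\hat\mu(K+\tau e)=\sum_i\hat\mu(L_i+\tau e)$, we get
$$
\Big|\int_a^{b-\delta}\hat\mu(K+\tau e)\,d\tau\Big|\le 2N\delta\,\epsilon(\delta)=2H\epsilon(\delta).
$$
Thus $\int_a^b\hat\mu(K+\tau e)\,d\tau=0$ for all $a<b$, and $\hat\mu(K)=0$.
\end{proof}

\section{Characterization results I: continuous valuations}

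For a valuation $\mu$, a profile $v$ and $\rho\ge0$ put
$$
P_\mu(v,\rho)=\mu(v_{\rho B})-\mu(v(0)+I_{\rho B}).
$$
If $\mu=J_k(F;\cdot)$ and $F$ is a function, polar coordinates give
\begin{equation}\label{radial}
P_\mu(v,\rho)=k\int_0^\ell F(v,v')\,(\rho+x)^{k-1}dx .
\end{equation}
Passing to the limit, for every $F\in\D$ this $P_\mu$ is a polynomial in $\rho$ of degree at most $k-1$, in which $\rho^{k-1}$ has the coefficient $kZ_F(v)$.

\begin{proof}[Proof of Theorem \ref{B}]
(a) Each $\mu_\FF$ is an invariant continuous valuation. If $\mu_\FF=0$, the last observation gives successively $F_n=0,\dots,F_1=0$, and then $F_0=0$. It remains to represent a given invariant continuous valuation $\mu$.

\claim{1}{$P_\mu(v,\rho)=\sum_{j=0}^{n-1}p_j(v)\rho^j$, with $p_j$ continuous.}

The sub-level sets of $v_K$ are parallel bodies of $K$, so $K\mapsto\mu(v_K)$ is a valuation. By Hadwiger's theorem,
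$$
\mu(v_K)-\mu(v(0)+I_K)=\sum_{j=0}^np_j(v)U_j(K).
$$
Evaluation on $n+1$ balls shows that the $p_j$ are continuous. To see that $p_n=0$, take $K=\prod_i[0,\lambda_i]$. Let $w_i$ be the restriction of $v_K$ to $\{0\le x_j\le\lambda_j\mbox{ for }j\le i\}$, so that $w_0=v_K$ and $w_n=v(0)+I_K$. The valuation identity expresses $\mu(w_{i-1})-\mu(w_i)$ through the restrictions of $w_{i-1}$ to $\{x_i\le0\}$, $\{x_i=0\}$, $\{x_i\ge\lambda_i\}$ and $\{x_i=\lambda_i\}$. Up to translations these do not depend on $\lambda_i$. So $\mu(w_0)-\mu(w_n)$ is a sum of functions each missing one variable, and the coefficient of $\lambda_1\cdots\lambda_n$ in it is zero.

\claim{2}{If $p_j\equiv0$ for all $j\ge k$, then $p_{k-1}=kZ_F$ for some $F\in\D$.}

Cut $v$ at $a$ into $v_1$ and $v_2$. The minimum of $(v_1)_{\rho B}$ and $(v_2)_{(\rho+a)B}$ is $v_{\rho B}$, and their maximum is $v(a)+I_{(\rho+a)B}$. Hence
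$$
P_\mu(v,\rho)=P_\mu(v_1,\rho)+P_\mu(v_2,\rho+a).
$$
So $p_{k-1}$ is additive, and Lemma \ref{D} applies.

\medskip

Apply Claim 2 for $k=n,n-1,\dots,1$, each time subtracting the resulting $J_k(F_k;\cdot)$. We reach a valuation $\mu_0$ with $P_{\mu_0}\equiv0$. Put $F_0(t)=\mu_0(t+I_{\{0\}})$. The equality $P_{\mu_0}(v,0)=0$ says that $\mu_0(u)=F_0(m(u))$ for radial $u$. By Proposition \ref{unique} this holds for all $u\in\C^n_c$.

(b) Let $\mu$ be an invariant continuous valuation on $\C^n$, and let $\mu_\FF$ be its restriction to $\C^n_c$. If $u_i\to u$ in ${\mathcal S}_b$ and $T_i\to\infty$, then $u_i^{T_i}\to u$, so $\mu(u_i)-\mu_\FF(u_i^{T_i})\to0$. As ${\mathcal S}_b$ is compact, the convergence in the statement is uniform. Conversely, truncation commutes with $\vee$, $\wedge$ and isometries, so the limit is an invariant valuation. On ${\mathcal S}_b$ it is a uniform limit of continuous functions, so it is continuous. It agrees with $\mu_\FF$ on $\C^n_c$, which gives uniqueness.
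\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
We know that $J_n(F;\cdot)$ is simple. Let $\mu_\FF$ be simple, so that $F_0=0$. Suppose that the least $k$ with $F_k\ne0$ is smaller than $n$. Then $J_k(F_k;u)=0$ whenever $\dim\dom(u)\le k$. The same holds for $F_k^\eta$, for any kernel $\eta$. Let $g$ be associated with $F_k^\eta$.

Take a $(k-1)$-dimensional cube $Q\ni0$, a unit vector $\xi\perp Q$, and the function with sub-level sets $K_t=Q+(t-m)[0,r\xi]$, $m\le t\le T$. Approximate $Q$ and the segment from outside by smooth bodies. By \eqref{level} and the weak continuity of area measures,
$$
\int_m^T\!\!\int g\big(t,r\max\{\xi\cdot\omega,0\}\big)\,dS_{k-1}(K_t,\omega)\,dt=0.
$$
Divide by $T-m$ and let $T\to m$. The measure $S_{k-1}(Q,\cdot)$ is uniform on the $(n-k)$-dimensional sphere $S^{n-1}\cap Q^\perp$. Therefore
$$
\int_0^rg(m,\rho)\,(r^2-\rho^2)^{(n-k-2)/2}\,d\rho=0\quad\mbox{for all }r>0,\ m\in\R .
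$$
In the variable $\rho^2$ this is a Riemann--Liouville integral of order $(n-k)/2>0$, which is injective. So $F_k^\eta=0$ for every $\eta$, contradicting $F_k\neq0$.
\end{proof}

\begin{remark}\label{tail}
{\em The condition in Theorem \ref{B}(b) holds if, for $k=1,\dots,n$, $F_k\in\F$ and
$$
\int_0^\infty t^{k-1}\sup_{s\ge s_0}\frac{|F_k(t,s)|}{s}\,dt<\infty\quad\mbox{for every }s_0>0.
$$
Indeed, let $u\in{\mathcal S}_b$ and $t\ge2b$. Then $K_t\subseteq b(t+b)B$, and by convexity $|\nabla u_E|\ge1/(6b)$ where $u_E=t$. The coarea formula now bounds the tails uniformly.}
\end{remark}

\section{Characterization results II: monotone valuations}

\subsection{Part one: smooth densities}

We call $\FF$ {\em smooth} if each $F_k$ belongs to $\F$ and is $C^\infty$ for $s>0$, and each $F_k(\cdot,0)$ is $C^\infty$. Put
$$
G_k=F_k-s\,\partial_sF_k,\qquad a_k=(k+1)\partial_sF_{k+1}-\partial_tG_k,\qquad b_k=s^3\partial_s^2F_k .
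$$
If $\FF$ is smooth and satisfies (M1), then $0\le F_k(t,s)\le G_k(t,s)\le F_k(t,0)$. If it also satisfies (M2), then for $t<t'$, $s>0$ and $1\le k\le n$,
\begin{equation}\label{key}
k\int_t^{t'}\frac{F_k(\tau,0)-F_k(\tau,s)}{s}\,d\tau\le F_{k-1}(t,0)-F_{k-1}(t',0).
\end{equation}
To see this, integrate $a_{k-1}(\cdot,s')\ge0$ over $[t,t']$ for $0<s'<s$. Then use $-\partial_sF_k(\tau,s')\ge(F_k(\tau,s')-F_k(\tau,s))/(s-s')$, and let $s'\to0$.

\begin{proposition}\label{smooth}
For smooth $\FF$, the valuation $\mu_\FF$ is monotone on $\C^n_c$ if and only if {\rm(M1)} and {\rm(M2)} hold.
\end{proposition}

\begin{proof}
We begin with two variational formulas. Let $u$ be regular on $[m,T]$, and let $g_k$ be associated with $F_k$. At $s=1/r$,
$$
\partial_rg_k=G_k,\qquad g_k-r\,\partial_rg_k=\partial_sF_k,\qquad\partial_r^2g_k=b_k .
$$
Below, unspecified arguments are $r=\dot h$ and $s=1/\dot h$. Let $j=k-1$. Under a smooth variation $\delta(t,\omega)$ of $h$, the integrand $g_k\sigma_j$ of \eqref{level} varies by $G_k\sigma_j\dot\delta+g_kL_j\delta$. We integrate the first term by parts in $t$, and use the symmetry of $L_j$ in the second. The chain rule gives
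\begin{align*}
\tfrac{d}{dt}(G_k\sigma_j)&=(\partial_tG_k+b_k\ddot h)\,\sigma_j+G_kL_j\dot h,\\
L_j\big(g_k(t,\dot h)\big)&=G_kL_j\dot h+b_k\,N_j\nabla\dot h\cdot\nabla\dot h+j\,\partial_sF_k\,\sigma_{j-1}.
\end{align*}
The terms $G_kL_j\dot h$ cancel. Summing over $k$ and collecting the coefficients of each $\sigma_{k-1}$, we find that the variation of $\mu_\FF(u)$ is
\begin{equation}\label{var}
\begin{split}
\sum_{k=1}^nk\int\Big\{&\int_m^T\Big[a_k\sigma_{k-1}+b_k\big(N_{k-1}\nabla\dot h\cdot\nabla\dot h-\ddot h\,\sigma_{k-1}\big)\Big]\delta\,dt\\
&+\big[G_k\sigma_{k-1}\delta\big]_{t=T}+\big[(F_k(m,0)-G_k)\sigma_{k-1}\delta\big]_{t=m}\Big\}\,d\omega .
\end{split}
\end{equation}
Also, for $m\le\tau<T$, formula \eqref{level} gives
\begin{equation}\label{cut}
\frac d{d\tau}\mu_\FF(u\vee\tau)=\sum_{k=0}^n\partial_tF_k(\tau,0)U_k(K_\tau)+\sum_{k=1}^nk\int\frac{F_k(\tau,0)-F_k(\tau,s)}{s}\,\sigma_{k-1}\,d\omega .
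\end{equation}

{\em Sufficiency.} Assume (M1) and (M2). If $\delta\ge0$, every term in \eqref{var} is non-negative. The expression \eqref{cut} is non-positive, by the differentiated form of \eqref{key}, the identity $\int\sigma_{k-1}d\omega=U_{k-1}(K_\tau)$, and $\partial_tF_n(\tau,0)\le0$. Hence, if $u\le w$ are regular on $[m(u),T]$ and $[m(w),T]$,
$$
\mu_\FF(u)\ge\mu_\FF(u\vee m(w))\ge\mu_\FF(w).
$$
The second inequality comes from \eqref{var}, applied along the segment joining the two support functions.

Now let $u\le w$ be arbitrary in $\C^n_c$. As $\mu_\FF\ge0$, we may assume $w\ne\binf$. Take $T$ larger than all finite values of $u$ and $w$. For both functions, average $h(t+\tau,\vartheta\omega)$ with the same smooth weight, concentrated on $\tau\in(0,\epsilon)$ and on rotations $\vartheta$ within $\epsilon$ of the identity. Then add $\epsilon(1+t-m(u))$. This produces an ordered pair of functions, regular on $[m(u),T]$ and $[m(w),T]$, which converge to $u$ and $w$ as $\epsilon\to0$. We conclude by continuity.

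{\em Necessity.} Let $\mu_\FF$ be monotone. Take $h=h_L(\omega)+q(t)$, where $L$ is a smooth body with positive curvature, $q(m)=0$, $\dot q>0$ and $\ddot q<0$. Small smooth variations of $h$ are admissible, so \eqref{var} is non-negative for all $\delta\ge0$. Hence
$$
\sum_{k=1}^nk\,(a_k-\ddot q\,b_k)\,\sigma_{k-1}\ge0
$$
for $m<t<T$, and by continuity for $t=m$. Here $m$, $\dot q(m)>0$, $\ddot q(m)<0$ and the principal radii of $L$ at a given normal are arbitrary. Let $n-k$ radii tend to $0$, and then the other $k-1$ to $\infty$. We get $a_k-\ddot q\,b_k\ge0$, hence $a_k\ge0$ and $b_k\ge0$ for $k\ge1$. So $F_k$ is convex in $s$. Being $o(s)$, it is decreasing in $s$.

Next, $\mu_\FF(u^\tau)$ increases with $\tau$. Its derivative at $\tau=m$ is
$$
\sum_{k=1}^nk\,g_k(m,\dot q(m))\,U_{k-1}(L).
$$
This is non-negative for a dense set of bodies $L$, so $F_k\ge0$ for $k\geq1$. Also $F_0(t)=\mu_\FF(t+I_{\{0\}})\ge\mu_\FF(\binf)=0$.

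The expression \eqref{cut} is non-positive at $\tau=m$. Shrinking $L$ to a point and using convexity, we get
$$
F_0'(m)\le\frac{F_1(m,s)-F_1(m,0)}s\le\partial_sF_1(m,s),
$$
which is (M2) for $k=0$. Finally, (M2) gives $\partial_tG_k\le0$ for all $k$. Since $G_0=F_0$ and $g_k(t,r)=\int_0^rG_k(t,1/\rho)\,d\rho$, every $F_k$ is decreasing in $t$.
\end{proof}

\subsection{Part two: the general case}

For $0<\epsilon<1$ let $\eta=\eta_\epsilon$ be a kernel supported in $(0,\epsilon)$. We write $u_\lambda=u(\cdot/\lambda)$. The valuation $u\mapsto\mu_\FF(u_\lambda+\tau)$ has the densities $\lambda^kF_k(t+\tau,s/\lambda)$, and this substitution preserves (M1) and (M2).

\begin{proof}[Proof of Theorem \ref{A}, sufficiency]
Assume (M1) and (M2). By (M1), $F_k(t+\epsilon,s+\epsilon)\to F_k(t,s)$ as $\epsilon\to0^+$, and so $F_k$ is lower semi-continuous. The densities
$$
\iint\lambda^kF_k(t+\tau,s/\lambda)\,\eta(\tau)\,\eta(1-\lambda)\,d\tau\,d\lambda
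$$
are smooth and satisfy (M1) and (M2). They converge to $F_k$ pointwise and from below. By Proposition \ref{smooth} and dominated convergence, $\mu_\FF$ is monotone on $\C^n_c$.

Assume (M3) as well. If $u\in{\mathcal S}_b$, the integrand of $J_k(F_k;u)$ is at most $F_k(|x|/b-b,0)$, so $\mu_\FF(u)$ is finite. By Lemma \ref{basic}, $\mu_\FF$ is an invariant valuation on $\C^n$. It is monotone, because $\mu_\FF(u^T)\to\mu_\FF(u)$ by monotone convergence.

Let $u_i$ decrease to $u$ as in the definition of m-continuity. If $x$ is interior to $\dom(u_E)$ in $E$, then $x+E^\perp$ meets the relative interior of $\dom(u)$. Since $u$ is continuous on segments in its domain, $u_E(x)$ is the infimum of $u$ over this intersection. Hence $(u_i)_E(x)\to u_E(x)$, and in the same way $m(u_i)\to m(u)$. By convexity the gradients converge a.e.\ in $\dom(u_E)$. Lower semi-continuity and Fatou's lemma give $\liminf\mu_\FF(u_i)\ge\mu_\FF(u)$, while $\mu_\FF(u_i)\le\mu_\FF(u)$ by monotonicity.
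\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, necessity and uniqueness]
In Claims 1--4 we assume only that $\mu$ is an invariant monotone valuation on $\C^n_c$. By Hadwiger's theorem,
$$
\mu(t+I_K)=\sum_{k=0}^nf_k(t)U_k(K),
$$
with $f_k$ non-negative and decreasing. Up to normalization these are the geometric densities of \cite[section 5]{CC}. Put $\mu^+(u)=\lim_{\tau\to0^+}\mu(u+\tau)$, and let $u\oplus K$ be the function with sub-level sets $K_t+K$.

\claim{1}{For $u\in\B_R$ and $0\le\rho\le1$ we have $\mu(u\oplus\rho B)\le\mu(u)+C_R\,\rho$.}

The map $K\mapsto\mu(u\oplus K)$ is a monotone translation invariant valuation. By Theorem \ref{McM}, $\mu(u\oplus\rho B)$ is a polynomial in $\rho$ of degree at most $n$. On $[0,1]$ it lies between $0$ and $\mu(-R+I_{(R+1)B})$, so its coefficients are bounded independently of $u$.

\claim{2}{The valuation $\mu'(u)=\int\mu(u+\tau)\eta(\tau)\,d\tau$ is continuous.}

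If $u,w\in\B_R$ have distance at most $\rho\le1$, then $w\ge(u\oplus\rho B)-\rho$. By Claim 1,
$$
\mu'(w)\le\int\mu(u+\tau)\,\eta(\tau+\rho)\,d\tau+C\rho\le\mu'(u)+C'\rho,
$$
with constants independent of $u$ and $w$. Now exchange $u$ and $w$.

\medskip

By Theorem \ref{B}(a) and Lemma \ref{D}, the monotone valuation
$$
\mu_\epsilon(u)=\iint\mu'(u_\lambda+\tau)\,\eta(\tau)\,\eta(1-\lambda)\,d\tau\,d\lambda
$$
has smooth densities $F_k^\epsilon$. They satisfy (M1), (M2) and \eqref{key}, by Proposition \ref{smooth}. Evaluation on $t+I_K$ shows that $F_k^\epsilon(t,0)$ is an average of $\lambda^kf_k(t+\tau)$ over $1-\epsilon<\lambda<1$ and $0<\tau<2\epsilon$. Hence
$$
0\le F_k^\epsilon(t,s)\le f_k(t),\qquad \lim_{\epsilon\to0}F_k^\epsilon(t,0)=f_k(t+).
$$

\claim{3}{$\mu_\epsilon(u)\to\mu^+(u)$ for every $u\in\C^n_c$.}

We may assume that $u\in\B_R$ attains its minimum at $0$. For $1-\epsilon<\lambda<1$ we then have $u_\lambda\oplus\epsilon RB\le u\le u_\lambda$. By Claim 1, $\mu(u+2\epsilon)-C\epsilon\le\mu_\epsilon(u)\le\mu^+(u)$ for small $\epsilon$.

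\claim{4}{$\mu^+=\mu_\FF$ on $\C^n_c$, where $\FF$ satisfies {\rm(M1)}, {\rm(M2)} and $F_k(t,0)=f_k(t+)$.}

The functions $F_k^\epsilon$ are decreasing in $t$. By convexity they are Lipschitz in $s\ge s_0>0$, with constant $f_k(t)/s_0$. By Helly's selection theorem and a diagonal argument, they converge pointwise on $\R\times(0,\infty)$ along some sequence $\epsilon\to0$. Let $F_k$ be the modification of the limit which is right-continuous in $t$, and put $F_k(t,0)=f_k(t+)$. There is a countable set $\Sigma$, independent of $s>0$, outside which the limit is continuous in $t$ and so equals $F_k$.

The inequalities (M2) are linear and pass to the limit. So does (M1), except possibly for continuity at $s=0$. From \eqref{key} we get
\begin{equation}\label{key2}
k\int_t^\infty\big(F_k(\tau,0)-F_k(\tau,s)\big)\,d\tau\le s\,f_{k-1}(t),\qquad k\ge1.
\end{equation}
Thus $F_k(t,0)=\sup_{s>0}F_k(t,s)$ for a.e.\ $t$. Both sides are decreasing and right-continuous, so they agree for all $t$. This completes (M1).

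The gradient of $u_E$ vanishes a.e.\ on each level set. So at almost every point of $\dom(u_E)$ either $\nabla u_E=0$ or $u_E\notin\Sigma$. In both cases the integrand of $J_k(F_k^\epsilon;u)$ converges to that of $J_k(F_k;u)$. Dominated convergence and Claim 3 prove Claim 4.

\medskip

Now let $\mu$ be defined on $\C^n$ and m-continuous. Then $\mu^+=\mu$, and
$$
\mu(u)=\lim_{T\to\infty}\mu(u^T)=\lim_{T\to\infty}\mu_\FF(u^T)=\mu_\FF(u)\quad\mbox{for all }u\in\C^n.
$$
The choice $u=|\cdot|$ gives $\int_0^\infty t^{k-1}F_k(t,1)\,dt<\infty$. Together with \eqref{key2} for $s=1$, this proves (M3) for $k=1$. For $k\ge2$, multiply \eqref{key2} by $t^{k-2}$, integrate over $(0,\infty)$ and use induction.

Finally, suppose that two different families satisfying (M1) represent $\mu$, and let $k$ be the largest index where they differ. Then $k\ge1$, since otherwise the functions $t+I_{\{0\}}$ would distinguish them. Apply \eqref{radial} to affine profiles and compare the coefficients of $\rho^{k-1}$. For each $s>0$, the two functions $F_k(\cdot,s)$ have equal integrals over all intervals. By (M1) they coincide, also for $s=0$, which is a contradiction.
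\end{proof}

\section{Examples and the role of m-continuity}\label{last}

\noindent{\bf The theorems of Cavallina and Colesanti.} Let $\mu$ be as in Theorem \ref{A}. If $\mu$ is simple or homogeneous, at most one geometric density $f_k$ is non-zero. As $0\le F_j\le f_j$, the other $F_j$ vanish. For $k\ge1$, (M2) with $F_{k-1}=0$ gives $\partial_sF_k\ge0$, so $F_k=f_k(t)$. Writing $f_k(t)=\nu((t,\infty))$, we obtain
$$
\mu(u)=\int_\R U_k({\rm cl}\{u<t\})\,d\nu(t),
$$
as in \cite[Theorems 1.3 and 1.4]{CC}. For $k=0$ we obtain $f_0(m(u))$.

\medskip

\noindent{\bf Monotone valuations which depend on the slope.} For $n=1$, the length of the boundary of the epigraph below the level $T$ is the example of \cite[section 10]{CC}. Its densities are
$$
F_0=2\max\{T-t,0\},\qquad F_1=2\big(\sqrt{1+s^2}-s\big)\,{\bf 1}_{\{t<T\}} .
$$
In every dimension, $F_0=e^{-t}$ and $F_k=e^{-t-s}/k!$, $k\ge1$, satisfy (M1)--(M3). The sum \eqref{rep} is then monotone, although none of its terms $J_k(F_k;\cdot)$ is.

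\medskip

\noindent{\bf Valuations which are not monotone.} For $0<\beta<1$, Remark \ref{tail} shows that $\int_{\dom(u)} e^{-u}|\nabla u|^\beta dx$ is a simple, invariant, continuous valuation on $\C^n$. It is homogeneous of the non-integer order $n-\beta$.

Distributions cannot be avoided in Theorem \ref{B}. Let $F=\psi'(t)\zeta(s)$, with $\psi$ smooth and $\zeta\in C^1_c((0,\infty))$. Then $Z_F(v)=\int\psi'(t)\,\zeta(s(t))/s(t)\,dt$, where $s(t)$ is the slope of $v$ at height $t$. As $s(t)$ is increasing, integration by parts gives $\|F\|_R\le C_\zeta\max_{[-R,R]}|\psi|$. Hence $\psi'\zeta\in\D$ for every {\em continuous} $\psi$, even a nowhere differentiable one.

\medskip

We conclude by showing that, apart from the values of the densities at jumps, m-continuity matters only at infinity.

\begin{proposition}
With no continuity assumed, the invariant monotone valuations on $\C^n_c$ are exactly the maps
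$$
\mu(u)=\mu_\FF(u)+\sum_{k=0}^n\big(f_k(m)-f_k(m+)\big)U_k(K_m),\qquad m=m(u),
$$
where $\FF$ satisfies {\rm(M1)} and {\rm(M2)}, and the $f_k$ are decreasing functions with $f_k(t+)=F_k(t,0)$.
\end{proposition}

\begin{proof}
Given $\mu$, take $\FF$ from Claim 4 and let $D=\mu-\mu^+$. For $\tau>0$ we have $0\le D(w)\le\mu_\FF(w-\tau)-\mu_\FF(w)$. If all $f_k$ are continuous at $m(w)$, the right-hand side tends to $0$ with $\tau$, by dominated convergence as in Claim 4.

Let $T>m$ be a common continuity point of the $f_k$. The minimum and the maximum of $u^T$ and $u\vee T$ are $u$ and $T+I_{K_T}$, so $D(u)=D(u^T)$. We have $m+I_{K_T}\le u^T\le m+I_{K_m}$, and both $\mu$ and $\mu^+$ are monotone. Letting $T\to m$ gives $D(u)=D(m+I_{K_m})$, which is the stated formula.

Conversely, the formula is \eqref{rep} with $F_k(t,0)$ replaced by $f_k(t)$, so it defines a non-negative invariant valuation. Let $u\le w\ne\binf$ and $t=m(w)$. If $m(u)=t$, each summand is at least as large for $u$ as for $w$. If $m(u)<t$, then
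$$
\mu(u)\ge\lim_{\tau\to t^-}\mu_\FF(u\vee\tau)=\mu_\FF(u\vee t)+\sum_{k=0}^n\big(f_k(t-)-f_k(t+)\big)U_k(K_t)\ge\mu(u\vee t),
$$
and the first case applies to $u\vee t\le w$.
\end{proof}

On all of $\C^n$ some condition at infinity is needed. For $k\ge1$, the map $u\mapsto\lim_{t\to\infty}t^{-k}U_k(K_t)$ is a non-zero invariant monotone valuation which vanishes on $\C^n_c$.

\end{document}
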